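\documentclass[11pt,a4paper]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\title{Linearly many parts force complete subgraphs\\ in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle
\begin{abstract}
Pfender proved that an $\ell$-partite graph in which any two parts have edge density
greater than $\frac{k-2}{k-1}$ contains a complete graph $K^k$, provided that $\ell$ is
large in terms of $k$. We show that $500(k-1)$ parts are enough, and that $2k-2$ parts
are not. So the number of parts needed is linear in $k$, where the best explicit upper
bound had been $k^{12k}$. For $\ell\ge 500(k-1)$ we also determine all extremal graphs.
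\end{abstract}

\section{Introduction}
Graphs are finite and simple, and notation not defined here is as in~\cite{D}.
Let $G$ be an $\ell$-partite graph with non-empty parts $V_1,\ldots,V_\ell$, and write
$$
d_{ij}:=\frac{\| G[V_i\cup V_j]\|}{|V_i||V_j|}
$$
for the density between two of them. For $\ell\ge k\ge 3$, let $d^k_\ell$ be the least
number such that $\min_{i<j}d_{ij}>d^k_\ell$ forces a $K^k$ in $G$. This number does not
increase with $\ell$, and $(k-1)$-colorable graphs show that
$d^k_\ell\ge\frac{k-2}{k-1}$. Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} proved
that $d^k_\ell$ tends to $\frac{k-2}{k-1}$, that $d^3_3=\frac{\sqrt5-1}{2}$ and that
$d^3_4>0.51$. Pfender showed that the limit is attained.

\begin{theorem} \cite{P}\label{old}
\begin{enumerate}
\item For every $k\ge 3$ there is an $\ell$ with $d^k_\ell=\frac{k-2}{k-1}$, and
\item $d^3_{12}=\frac12$.
\end{enumerate}
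\end{theorem}

Let $\ell(k)$ be the smallest $\ell$ with $d^k_\ell=\frac{k-2}{k-1}$. The proof
in~\cite{P} loses two factors of $(k-1)!$ by pigeonholing, and Pfender asked for a good
bound on $\ell(k)$. Narins and Tran~\cite{NT} extended his theorem in several directions.
One of their results implies $\ell(k)\le k^{12k}$, which is the best explicit bound for
general $k$ that we know of. Pfender also described a class containing all extremal
graphs, and asked for an exact description when $k>3$.

We find the order of magnitude of $\ell(k)$ and give such a description. It uses a class
$\cH^k_\ell$ of $(k-1)$-colorable graphs, which is defined in Section~\ref{extreme}.

\begin{theorem}\label{main}
Let $k\ge 3$ and $\ell\ge 500(k-1)$, and let $G$ be an $\ell$-partite graph with
\begin{equation}\label{dense}
d_{ij}\ge\frac{k-2}{k-1}\quad\mbox{for all } i\ne j.
\end{equation}
Then $G$ contains no $K^k$ if and only if $G\in\cH^k_\ell$.
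\end{theorem}

\begin{corollary}\label{cor}
$d^k_\ell=\frac{k-2}{k-1}$ for all $k\ge 3$ and $\ell\ge 500(k-1)$.
\end{corollary}

Up to the constant factor, this is best possible. The case $k=3$ of the next theorem is
the result on $d^3_4$ from~\cite{BSTT}, without the numerical value.

\begin{theorem}\label{lower}
$d^k_{2k-2}>\frac{k-2}{k-1}$ for all $k\ge 3$.
\end{theorem}

\begin{corollary}
$2k-1\le\ell(k)\le 500(k-1)$ for all $k\ge 3$.
\end{corollary}

We do not determine $\ell(k)$ exactly, and for $k=3$ the upper bound in
Theorem~\ref{old} remains the better one. We prove Theorem~\ref{lower} in
Section~\ref{construction} and Theorem~\ref{main} in Section~\ref{complete}.

\section{Extremal graphs}\label{extreme}
From now on, $r:=k-1$. A \emph{coloring} of $G$ is any partition $X=(X_1,\ldots,X_r)$ of
$V:=V(G)$. Its classes may be empty and need not be independent. The \emph{imbalance} of
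the part $V_i$ is the vector $w_i\in\mathbb R^r$ with coordinates
$$
w_i(t):=\frac{|V_i\cap X_t|}{|V_i|}-\frac1r .
$$
These coordinates sum to $0$. For $i\ne j$, let $e_{ij}|V_i||V_j|$ be the number of edges
between $V_i$ and $V_j$ whose ends have the same color. Let $m_{ij}|V_i||V_j|$ be the
number of non-adjacent pairs in $V_i\times V_j$ with different colors. The proportion of
pairs in $V_i\times V_j$ with equal colors is $\frac1r+\ip{w_i}{w_j}$, so
\begin{equation}\label{identity}
d_{ij}=\frac{r-1}{r}-\ip{w_i}{w_j}+e_{ij}-m_{ij}.
\end{equation}
Hence, whatever the coloring, \eqref{dense} is equivalent to
\begin{equation}\label{pair}
\ip{w_i}{w_j}+m_{ij}\le e_{ij}\quad\mbox{for all } i\ne j.
\end{equation}

The class $\cH^k_\ell$ consists of the graphs built in the following three steps.
\begin{enumerate}
\item Choose disjoint non-empty sets $V_1,\ldots,V_\ell$ and a coloring of their union
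such that $\ip{w_i}{w_j}\le 0$ for all $i\ne j$.
\item Join any two vertices which differ in both part and color.
\item For each $i<j$, delete at most $-\ip{w_i}{w_j}|V_i||V_j|$ of the edges between
$V_i$ and $V_j$.
\end{enumerate}

The description in~\cite{P} allows up to $(k-1)!$ parts with $w_i\ne0$. The right number
is $2k-4$, by a classical bound on vectors with non-positive inner products
(see~\cite{R}), whose short proof we include.

\begin{proposition}\label{class}
The graphs in $\cH^k_\ell$ are exactly the $(k-1)$-colorable $\ell$-partite graphs which
satisfy~\eqref{dense}. In such a graph, at most $2k-4$ of the $w_i$ are non-zero, and this
bound is attained if $\ell\ge 2k-4$. If $w_i=0$, then $d_{ij}=\frac{k-2}{k-1}$ for all
$j\ne i$.
\end{proposition}

\begin{proof}
A proper coloring has $e_{ij}=0$ for all $i\ne j$, so the first and the last statement
follow from \eqref{identity} and~\eqref{pair}.

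Call two non-zero $w_i$ adjacent if their inner product is negative. Different components
of the resulting graph span orthogonal subspaces. Write a non-trivial linear dependence
within one component as $z=\sum_{i\in P}c_iw_i=\sum_{j\in Q}c_jw_j$, with positive
coefficients, $P\cap Q=\emptyset$ and $P\ne\emptyset$. Then $\ip zz\le0$, so $z=0$. It
follows that every $w_j$ with $j\notin P$ is orthogonal to every $w_i$ with $i\in P$, so
$P$ is the whole component. Thus a component spanning a space of dimension $p$ has at
most $p+1\le 2p$ members. All $w_i$ lie in a hyperplane of dimension $r-1$, which gives
the bound $2(r-1)=2k-4$. For equality, take an orthogonal basis of this hyperplane
consisting of short rational vectors, together with their negatives.
\end{proof}

In particular, Corollary~\ref{cor} follows from Theorem~\ref{main}.

\section{Theorem~\ref{lower}---a construction}\label{construction}

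\begin{proof}[Proof of Theorem~\ref{lower}]
Let $q$ be a large integer. We build a graph with $2r$ parts $S_1,\ldots,S_r$,
$T_1,\ldots,T_r$. Most vertices get one of the colors $1,\ldots,r$, and the others are
called special.
\begin{itemize}
\item $S_s$ consists of $2r-1$ vertices of color $s$ and one special vertex $y_s$.
\item $T_t$ consists of $q$ vertices of color $t$, $2q$ vertices of each other color, and
$r$ special vertices $x_{t,1},\ldots,x_{t,r}$. Let $T_t'$ be the set of its colored
vertices.
\end{itemize}
Join two colored vertices if they differ in both part and color. Join $y_s$ to all of
$T'_t$ for $t\ne s$. Join $x_{t,j}$ to all colored vertices of $S_s$ for $s\ne j$.
Finally, join every $x_{t,j}$ to every $y_s$.

All neighbors of $y_s$ lie in $\bigcup T_t$ and all neighbors of $x_{t,j}$ lie in
$\bigcup S_s$, so no edge between special vertices is in a triangle. The colored
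neighbors of a special vertex lie in only $r-1$ parts, and the colored vertices induce an
$r$-colorable graph. Hence there is no $K^{r+1}$.

It remains to see that between any two parts, the proportion of non-adjacent pairs is
less than $\frac1r$. Between $S_s$ and $S_{s'}$ it is
$1-(1-\frac1{2r})^2=\frac1r-\frac1{4r^2}$. Between $T'_t$ and $T'_{t'}$ it is
$$
\frac{4(r-2)+4}{(2r-1)^2}=\frac1r-\frac{1}{r(2r-1)^2},
$$
so between $T_t$ and $T_{t'}$ it is less than $\frac1r$ when $q$ is large. Between $S_s$
and $T'_t$ it is
$$
\frac{2r-1}{2r}\cdot\frac{2}{2r-1}=\frac1r\quad\mbox{if } s\ne t,\qquad\mbox{and}\qquad
\frac{2r-1}{2r}\cdot\frac{1}{2r-1}+\frac1{2r}=\frac1r\quad\mbox{if } s=t.
$$
Between $S_s$ and $T_t\setminus T'_t$ it is $\frac1r\cdot\frac{2r-1}{2r}$. So it is less
than $\frac1r$ between $S_s$ and $T_t$.
\end{proof}

\section{Theorem~\ref{main}---complete subgraphs}\label{complete}

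By Proposition~\ref{class}, we have to show that a graph $G$ without a $K^k$ which
satisfies~\eqref{dense} is $r$-colorable. We measure the defect of a coloring by its
monochromatic edges and its imbalances. If $G$ is not $r$-colorable, we can weight the
parts so that the best coloring has a positive defect to which no part contributes much
(Lemma~\ref{weights}). As the $w_i$ lie in a space of low dimension, the imbalances then
make up only a small fraction of the defect. On the other hand, a stability result
(Lemma~\ref{stable}) provides a coloring whose defect is controlled by these imbalances,
and this coloring will be better than the best one.

For $I\subseteq\{1,\ldots,\ell\}$, let $V_I:=\bigcup_{i\in I}V_i$. Given a coloring, we
extend our notation by setting
$$
e_{ii}:=|w_i|^2 .
$$
Under~\eqref{dense} we then have $\ip{w_i}{w_j}\le e_{ij}$ and $e_{ij}\ge0$ for all $i$
and $j$.

The first lemma is essentially the last step of the proof in~\cite{P}.

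\begin{lemma}\label{rigid}
Let $G$ satisfy~\eqref{dense} and contain no $K^k$. Suppose that for some coloring $X$
there is a set $J$ of $k$ indices with $e_{ij}=0$ for all $i,j\in J$. Then $G$ is
$r$-colorable.
\end{lemma}

\begin{proof}
For $i\in J$ we have $w_i=0$, so each \emph{cell} $V_i\cap X_t$ has $|V_i|/r$ vertices.
By~\eqref{pair}, two vertices of $V_J$ are adjacent exactly if they differ in both part
and color.

Let $v\notin V_J$. There are no $r$ cells with distinct parts and distinct colors which
all contain a neighbor of $v$. By K\"onig's theorem, the cells containing a neighbor of
$v$ can be covered by $p$ parts and $r-1-p$ colors, for some $0\le p\le r-1$. So at least
$(r+1-p)(p+1)=r+1+p(r-p)$ cells contain no neighbor of $v$. Therefore
$$
\sum_{i\in J}\frac{|V_i\setminus N(v)|}{|V_i|}\ge\frac{r+1}{r},
$$
with equality only if $N(v)\cap V_J=V_J\setminus X_t$ for some $t$. By~\eqref{dense}, the
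average of the left side over any part $V_j$ with $j\notin J$ is at most $\frac{r+1}r$.
So equality holds for every $v\notin V_J$, and we recolor $v$ with the corresponding $t$.
The new coloring is proper, since two adjacent vertices outside $V_J$ with the same color
would have a $K^{r-1}$ in their common neighborhood.
\end{proof}

For weights $a=(a_1,\ldots,a_\ell)$ and a coloring $X$, the defect and its diagonal part
are
$$
\Psi(a,X):=\sum_{i,j}a_ia_je_{ij}\qquad\mbox{and}\qquad
\Delta(a,X):=\sum_i a_i^2|w_i|^2 .
$$

\begin{lemma}\label{weights}
Let $\ell\ge 2k$. Suppose that $G$ satisfies~\eqref{dense}, contains no $K^k$ and is not
$r$-colorable. Then there are $a\in(0,1]^\ell$ and a coloring $X$ such that, with
$\Psi:=\Psi(a,X)$ and $\Delta:=\Delta(a,X)$,
\begin{enumerate}
\item[(a)] $0<\Psi\le\Psi(a,Y)$ for every coloring $Y$,
\item[(b)] $\sum_i a_i\ge\ell/2$,
\item[(c)] $\big|\sum_{i\in I}a_iw_i\big|^2\le 2|I|\,\Psi/\ell$ for every set $I$ of
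indices, and
\item[(d)] $\Delta\le 2\sqrt{r/\ell}\;\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $a\in(0,1]^\ell$ and $X$ to minimize
$$
f(a,X):=\Psi(a,X)\prod_i a_i^{-4/\ell}.
$$
To see that the minimum exists, let $\eta$ be the least positive value taken by any
$e_{ij}$ in any of the finitely many colorings, and let $b$ be the $k$th largest entry of
$a$. Lemma~\ref{rigid}, applied to the $k$ heaviest parts, gives $\Psi(a,X)\ge\eta b^2$.
Also $\prod_i a_i\le b^{\ell-k}\min_i a_i\le b^{\ell/2}\min_i a_i$. Hence
$f(a,X)\ge\eta(\min_i a_i)^{-4/\ell}$. So the minimum is attained and is positive, and (a)
follows.

Let $\psi_i:=a_i\sum_j a_je_{ij}$, so that $\sum_i\psi_i=\Psi$. We have
$a_i\frac{\partial}{\partial a_i}\log f=2\psi_i/\Psi-4/\ell$. At the minimum this is at
most $0$, and it equals $0$ if $a_i<1$. Thus
$$
\psi_i\le 2\Psi/\ell\quad\mbox{for all } i,\quad\mbox{with equality if } a_i<1 .
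$$
Equality can hold for at most $\ell/2$ indices, which proves (b). The left side of (c) is
at most $\sum_{i,j\in I}a_ia_je_{ij}\le\sum_{i\in I}\psi_i$, which proves (c).

For (d), consider the Gram matrix with entries $g_{ij}:=a_ia_j\ip{w_i}{w_j}$. It has trace
$\Delta$ and rank at most $r$, so the Cauchy--Schwarz inequality for its eigenvalues gives
$\Delta^2\le r\sum_{i,j}g_{ij}^2$. By (c) for one-element sets, $|g_{ij}|\le 2\Psi/\ell$.
The sum of all entries is non-negative, and the positive entries sum to at most $\Psi$,
so $\sum_{i,j}|g_{ij}|\le2\Psi$. Therefore $\Delta^2\le 4r\Psi^2/\ell$.
\end{proof}

We need some notation for the stability result. A \emph{weighting} is a function
$\rho:V\to[0,\infty)$. We write $\rho(W):=\sum_{x\in W}\rho(x)$ and $|\rho|:=\rho(V)$, and
$\rho|_W$ is the weighting which agrees with $\rho$ on $W$ and vanishes elsewhere. For a
symmetric function $A$ on $V\times V$, let
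$$
A(x,\rho):=\sum_{y}A(x,y)\rho(y),\qquad
A(\rho',\rho):=\sum_x\rho'(x)A(x,\rho),\qquad A(\rho):=A(\rho,\rho).
$$
Fix a coloring $X$. Let $G^*$ be obtained from $G$ by joining any two vertices which lie
in the same part and have different colors. We use four functions with values in
$\{0,1\}$:
\begin{itemize}
\item $B(x,y)=1$ if $xy\in E(G^*)$, and $M:=1-B$, so that $M(x,x)=1$;
\item $C(x,y)=1$ if $x$ and $y$ have the same color in $X$, and $D:=|M-C|$.
\end{itemize}
Thus $D$ marks the pairs on which $G^*$ differs from the complete $r$-partite graph with
classes $X_t$. For a coloring $Y$, let $B_Y(\rho):=\sum_tB(\rho|_{Y_t})$.

Let $\nu$ be a weighting with $|\nu|=rn$. If $G^*$ had no $K^{r+1}$, then the weighted
form of a theorem of F\"uredi~\cite{F} would give a coloring $Y$ with
$B_Y(\nu)\le M(\nu)-rn^2$. We only know that $G$ has no $K^{r+1}$, and the next lemma
bounds what is lost. Like~\cite{F}, its proof uses the method of Erd\H os~\cite{E}:
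repeatedly choose a vertex and make its non-neighbors a color class. We choose the vertex
by averaging, as in the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN}. The new
point is that after each choice we discard the part of the chosen vertex and hand its
weight to other vertices of the same colors. Below, $z_+:=\max\{z,0\}$.

\begin{lemma}\label{stable}
Let $G$ be an $\ell$-partite graph without a $K^{r+1}$, and let $X$ be a coloring. Let
$\nu$ be a positive weighting with $\nu(V_i)\le1$ for all $i$, and with $|\nu|=rn$ for
some real $n\ge250$. Suppose that $\nu(N(x)\cap X_t)\le n$ whenever $x\in X_t$. Then there
are a coloring $Y$ and a set $I$ of at most $r$ indices such that
$$
B_Y(\nu)\le M(\nu)-rn^2+\tfrac13D(\nu)+34\sum_{t}\big(\nu(V_I\cap X_t)-1\big)_+^2 .
$$
\end{lemma}

\begin{proof}
For a weighting $\rho$ and an integer $s\ge0$, let $F_s(\rho)$ be the minimum of
$$
2n|\rho_0|+B(\rho_1)+\ldots+B(\rho_s)
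$$
over all decompositions $\rho=\rho_0+\ldots+\rho_s$ into weightings, and let
$$
\Theta_s(\rho):=F_s(\rho)-M(\rho)+2n|\rho|-sn^2-\tfrac13D(\rho).
$$
Take a decomposition $\nu=\nu_0+\ldots+\nu_r$ attaining $F_r(\nu)$, and independently give
each vertex $x$ the color $t$ with probability $(\nu_t(x)+\nu_0(x)/r)/\nu(x)$. Since
$B(x,x)=0$, the resulting coloring $Y$ satisfies
$$
\mathbb E\,B_Y(\nu)=\sum_{t=1}^rB(\nu_t+\nu_0/r)
\le\sum_{t=1}^rB(\nu_t)+\tfrac2r|\nu_0||\nu|=F_r(\nu).
$$
So it is enough to find $I$ with $|I|\le r$ and
\begin{equation}\label{goal}
\Theta_r(\nu)\le34\sum_{t}\big(\nu(V_I\cap X_t)-1\big)_+^2 .
\end{equation}

\medskip\noindent\emph{Step 1: three operations.}
First we delete weight. For all weightings $\rho$ and $\beta$ we have
$F_s(\rho+\beta)\le F_s(\rho)+2n|\beta|$, and $M$ and $D$ are monotone. Hence
\begin{equation}\label{delete}
\Theta_s(\rho+\beta)\le\Theta_s(\rho)+4n|\beta| .
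\end{equation}

Next we move weight within color classes. Let $\beta$ and $\gamma$ be weightings with
$\beta(X_t)=\gamma(X_t)$ for all $t$, and put
$\Gamma:=2D(\beta,\rho+\beta)+2D(\gamma,\rho+\gamma)$. Since $\rho+\beta$ and
$\rho+\gamma$ have the same total weight and $C(\rho+\beta)=C(\rho+\gamma)$,
\begin{equation}\label{close}
|B(\rho+\beta)-B(\rho+\gamma)|=|M(\rho+\beta)-M(\rho+\gamma)|\le\Gamma .
\end{equation}
Write the pieces of an optimal decomposition of $\rho+\gamma$ as $\rho_u+\gamma_u$ for
$0\le u\le s$, where $\sum\rho_u=\rho$ and $\sum\gamma_u=\gamma$. Split
$\beta=\sum\beta_u$ so that $\beta_u(X_t)=\gamma_u(X_t)$ for all $u$ and $t$.
Applying~\eqref{close} to each piece and adding up, we get
$F_s(\rho+\beta)\le F_s(\rho+\gamma)+\Gamma$. Moreover,
$D(\rho+\gamma)-D(\rho+\beta)\le2D(\gamma,\rho+\gamma)$. Altogether,
\begin{equation}\label{move}
\Theta_s(\rho+\beta)\le\Theta_s(\rho+\gamma)+4D(\beta,\rho+\beta)
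+\tfrac{14}{3}D(\gamma,\rho+\gamma).
\end{equation}

Finally we split off a class. Given $\rho$, let
$$
h(x):=M(x,\rho),\qquad\delta(x):=D(x,\rho),\qquad U_v:=\{x:M(v,x)=1\},\qquad
\rho^v:=\rho|_{U_v}.
$$
Let $s\ge1$. We have $F_s(\rho)\le F_{s-1}(\rho-\rho^v)+B(\rho^v)$ and
$B(\rho^v)+M(\rho^v)=|\rho^v|^2=h(v)^2$. Further,
$M(\rho)-M(\rho-\rho^v)=2M(\rho^v,\rho)-M(\rho^v)$ and
$D(\rho)-D(\rho-\rho^v)\ge D(\rho^v,\rho)$. Therefore
$$
\Theta_s(\rho)-\Theta_{s-1}(\rho-\rho^v)\le
h(v)^2-2M(\rho^v,\rho)+2nh(v)-n^2-\tfrac13D(\rho^v,\rho).
$$
By the symmetry of $M$, $\sum_v\rho(v)\rho^v(x)=\rho(x)h(x)$. So summing with the weights
$\rho(v)$ gives
\begin{equation}\label{pivot}
\sum_v\rho(v)\big(\Theta_s(\rho)-\Theta_{s-1}(\rho-\rho^v)\big)\le
-\sum_x\rho(x)\big((h(x)-n)^2+\tfrac13h(x)\delta(x)\big).
\end{equation}

\medskip\noindent\emph{Step 2: states and their successors.}
A \emph{state} is a pair $(I,\rho)$ of an index set and a weighting such that
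\begin{enumerate}
\item[(i)] there are pairwise adjacent vertices $v_i\in V_i$, $i\in I$, each of which is
adjacent to every $x$ with $\rho(x)>0$ (all adjacencies in $G$), and
\item[(ii)] $\lambda_t(I)\rho\le\nu$ on $X_t$ for all $t$, where
$\lambda_t(I):=\max\{\frac12,\,1-\frac2n\nu(V_I\cap X_t)\}$.
\end{enumerate}
In particular, $(\emptyset,\nu)$ is a state. Let $(I,\rho)$ be a state with $\rho\ne0$,
and let $s:=r-|I|$. By (i), $\rho$ vanishes on $V_I$, and $s\ge1$ because $G$ has no
$K^{r+1}$. By (ii), $\rho\le2\nu$. Hence
\begin{equation}\label{bounds}
\rho(V_i)\le2\quad\mbox{for all } i,\qquad\mbox{and}\qquad
\delta(x)\le h(x)+2n\quad\mbox{for all } x,
\end{equation}
since $D(x,y)=1$ implies that $M(x,y)=1$ or that $y$ is a neighbor of $x$ of the same
color.

For a vertex $v\in V_i$ with $\rho(v)>0$ we now define a successor. Write
$\rho-\rho^v=\sigma+\beta$, where $\beta$ vanishes outside $V_i$ and $\sigma$ vanishes on
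$V_i$. Let $c_t:=\rho(X_t)$ and $b_t:=\beta(X_t)\le\rho(V_i\cap X_t)\le2$. Call the color
$t$ \emph{light} if $c_t<n/2$, \emph{spent} if $\nu(V_{I\cup\{i\}}\cap X_t)>n/4$, and
\emph{good} if it is neither. Let $L$ be the union of the light classes, which does not
depend on $v$. Put
$$
\gamma:=\sum_{t\mbox{\scriptsize\ good}}\frac{b_t}{c_t-b_t}\,\sigma|_{X_t}
\qquad\mbox{and}\qquad\rho':=\sigma+\gamma .
$$
Then $(I\cup\{i\},\rho')$ is a state. Indeed, (i) holds with $v_i:=v$, as the support of
$\sigma$ consists of neighbors of $v$ in $G^*$ outside $V_i$, and these are neighbors of
$v$ in $G$. Condition (ii) is clear for colors which are not good. If $t$ is good, then
$\rho'=\sigma/(1-b_t/c_t)$ on $X_t$, and $\lambda_t(I)b_t\le\nu(V_i\cap X_t)$ together
with $c_t\ge n/2$ gives
$$
\lambda_t(I\cup\{i\})=\lambda_t(I)-\tfrac2n\nu(V_i\cap X_t)\le\lambda_t(I)(1-b_t/c_t).
$$

We estimate the cost of replacing $\sigma+\beta$ by $\rho'$. For good $t$ we have
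$\sigma(X_t)=c_t-b_t-\rho^v(X_t)$, so
$$
0\le b_t-\gamma(X_t)=\frac{b_t\,\rho^v(X_t)}{c_t-b_t}\le\frac{4}{n-4}\,\rho^v(X_t).
$$
If $t$ is the color of $v$, then $V_i\cap X_t\subseteq U_v$ and so $b_t=0$. The sum of
$\rho^v(X_t)$ over the other colors is at most $\delta(v)$. Hence there is a weighting
$\beta'\le\beta$ with $\beta'(X_t)=\gamma(X_t)$ for all $t$, and
$$
|\beta-\beta'|\le\rho(V_i\cap L)+\frac{4}{n-4}\,\delta(v)
+2\sum_{t\mbox{\scriptsize\ spent}}\nu(V_i\cap X_t).
$$
We delete $\beta-\beta'$ using~\eqref{delete}, and then replace $\beta'$ by $\gamma$
using~\eqref{move}. Note that $\rho'\le\frac{n}{n-4}\rho$, and that
$\gamma\le\frac{n}{n-4}\cdot\frac{b_t}{c_t}\rho$ on each good $X_t$. Since
$\frac{16n}{n-4}\le17$ and $\frac{14}{3}(\frac n{n-4})^2\le5$, we obtain
\begin{equation}\label{cost}
\Theta_{s-1}(\rho-\rho^v)\le\Theta_{s-1}(\rho')+\varepsilon(v)
+8n\sum_{t\mbox{\scriptsize\ spent}}\nu(V_i\cap X_t),
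\end{equation}
where
$$
\varepsilon(v):=4n\rho(V_i\cap L)+17\delta(v)+4\sum_{x\in V_i}\rho(x)\delta(x)
+5\sum_{t:\,c_t>0}\frac{\rho(V_i\cap X_t)}{c_t}\sum_{x\in X_t}\rho(x)\delta(x).
$$

\medskip\noindent\emph{Step 3: choosing the successor.}
By~\eqref{bounds}, $\sum_i\rho(V_i)\,\rho|_{V_i}\le2\rho$. Applied to the first, third and
fourth term of $\varepsilon(v)$, this gives
\begin{equation}\label{average}
\sum_v\rho(v)\varepsilon(v)\le8n\rho(L)+(17+8+10)\sum_x\rho(x)\delta(x).
\end{equation}
We claim that for every vertex $x$, with $h=h(x)$ and $\delta=\delta(x)$,
\begin{equation}\label{point}
(h-n)^2+\Big(\frac h3-35\Big)\delta\ \ge\
\begin{cases}8n&\mbox{if } x\in L,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
There are three cases, and each uses $n\ge250$.
\begin{itemize}
\item If $h\le105$, then~\eqref{bounds} gives
$(35-\frac h3)\delta\le(35-\frac h3)(2n+h)\le70n$, while $(h-n)^2\ge(n-105)^2\ge78n$.
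\item If $105<h\le\frac45n$, then the second term is non-negative and the first is at
least $n^2/25\ge8n$.
\item If $h>\frac45n$, then $\frac h3-35>30$. For $x$ in a light class $X_t$ we have
$h\le c_t+\delta$, so $\delta>\frac3{10}n$ and the second term exceeds $9n$.
\end{itemize}
By \eqref{pivot}, \eqref{average} and~\eqref{point}, some vertex $v$ with $\rho(v)>0$
satisfies $\Theta_s(\rho)+\varepsilon(v)\le\Theta_{s-1}(\rho-\rho^v)$. For this $v$, say
$v\in V_i$, inequality~\eqref{cost} yields
$$
\Theta_s(\rho)\le\Theta_{s-1}(\rho')+8n\sum_{t\mbox{\scriptsize\ spent}}\nu(V_i\cap X_t).
$$

Starting from $(\emptyset,\nu)$, we pass to such a successor until we reach a state
$(I,0)$. This takes at most $r$ steps, and $\Theta_s(0)=-sn^2\le0$. Let
$q_t:=\nu(V_I\cap X_t)$ for the final set $I$. A color which is spent at some step has
$q_t>n/4>62$, and no part is used twice. Therefore
$$
\Theta_r(\nu)\le\sum_{t:\,q_t>n/4}8nq_t\le\sum_{t:\,q_t>n/4}32q_t^2
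\le34\sum_t(q_t-1)_+^2 ,
$$
which is~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Graphs in $\cH^k_\ell$ are $r$-colorable and so contain no $K^k$. Conversely, suppose that
$G$ satisfies~\eqref{dense}, contains no $K^k$ and is not in $\cH^k_\ell$. By
Proposition~\ref{class}, $G$ is not $r$-colorable. Take $a$, $X$, $\Psi$ and $\Delta$ from
Lemma~\ref{weights}. Let $\nu(x):=a_i/|V_i|$ for $x\in V_i$, and let $n:=|\nu|/r$. Then
$\nu(V_i)\le1$, and $n\ge\frac{\ell}{2r}\ge250$ by Lemma~\ref{weights}(b). The quantities
$w_i$, $e_{ij}$ and $m_{ij}$ refer to $X$.

Let $Y$ be any coloring. The number $\Psi(a,Y)+\frac1r\sum a_i^2$ is the sum of
$\nu(x)\nu(y)$ over the ordered pairs $(x,y)$ which have the same color in $Y$ and which
are adjacent in $G$ or lie in the same part. Such a pair is either adjacent in $G^*$, or
lies within one of the sets $V_i\cap X_t$. All pairs of the second kind together have
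weight $\Delta+\frac1r\sum a_i^2$. Hence $\Psi(a,Y)\le B_Y(\nu)+\Delta$, and
Lemma~\ref{weights}(a) gives
\begin{equation}\label{best}
B_Y(\nu)\ge\Psi-\Delta=B_X(\nu)\quad\mbox{for every coloring } Y.
\end{equation}
In particular, recoloring a single vertex $x$ cannot decrease $B_X(\nu)$. So among all
classes of $X$, the class of $x$ contains the least weight of $G^*$-neighbors of $x$, and
this weight is at most $|\nu|/r=n$. Thus Lemma~\ref{stable} applies. Let $Y$ and $I$ be as
in that lemma. We bound the terms on its right side.

Let $w:=\sum_ia_iw_i$. Then $\nu(X_t)=n+w(t)$, so $C(\nu)=rn^2+|w|^2$. The functions $M$
and $C$ agree within each part, so~\eqref{pair} gives
$$
M(\nu)-rn^2=|w|^2+\sum_{i\ne j}a_ia_j(m_{ij}-e_{ij})
\le|w|^2-\sum_{i\ne j}a_ia_j\ip{w_i}{w_j}=\Delta
$$
and
$$
D(\nu)=\sum_{i\ne j}a_ia_j(m_{ij}+e_{ij})
\le\sum_{i\ne j}a_ia_j\big(2e_{ij}-\ip{w_i}{w_j}\big)=2\Psi-\Delta-|w|^2\le2\Psi .
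$$
As $|I|\le r$ and $a_i\le1$, we have $\nu(V_I\cap X_t)\le1+\sum_{i\in I}a_iw_i(t)$. By
Lemma~\ref{weights}(c),
$$
\sum_t\big(\nu(V_I\cap X_t)-1\big)_+^2\le\Big|\sum_{i\in I}a_iw_i\Big|^2
\le\frac{2r}{\ell}\Psi .
$$
Combining these estimates with Lemma~\ref{stable} and~\eqref{best}, we get
$$
\Psi-\Delta\le\Delta+\frac23\Psi+\frac{68r}{\ell}\Psi .
$$
Since $\Psi>0$, Lemma~\ref{weights}(d) and $\ell\ge500r$ now give
$$
\frac13\le4\sqrt{\frac r\ell}+\frac{68r}{\ell}\le\frac{4}{\sqrt{500}}+\frac{68}{500}<0.32,
$$
a contradiction.
\end{proof}

\section{Open problems}

The main question is the exact value of $\ell(k)$. We conjecture that
Theorem~\ref{lower} is sharp, so that $\ell(k)=2k-1$ for all $k\ge3$. For $k=3$ this is
the question from~\cite{P} whether $d^3_5=\frac12$, which we have not been able to
settle. The constant $500$ can be lowered by more careful estimates. However,
Lemma~\ref{stable} needs the parts to be much lighter than the color classes, so even a
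bound $\ell(k)\le(2+o(1))k$ seems to require a different idea.

Narins and Tran~\cite{NT} characterized the graphs $H$ which are forced by pairwise
densities greater than $\frac{\chi(H)-2}{\chi(H)-1}$ once the number of parts is large.
Their proof relies on the removal lemma. Is a number of parts polynomial in $|H|$ enough
for these graphs?

\end{document}
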